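\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,latexsym,amssymb}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{cor}{Corollary}
\newtheorem{main}{Main Theorem}
\renewcommand{\themain}{}
\newcommand{\proof}[1][]{\noindent{\it Proof#1: }}
\newcommand{\qed}{\hspace*{\fill}$\Box$\medskip}
\newcommand{\ZZ}{{\mathbf Z}}
\newcommand{\CC}{{\mathbf C}}
\newcommand{\RR}{{\mathbf R}}
\newcommand{\PP}{{\mathbf P}^1}
\newcommand{\al}{\alpha}
\newcommand{\La}{\Lambda}
\newcommand{\G}{\Gamma}
\newcommand{\e}{\varepsilon}
\newcommand{\inv}{^{-1}}
\newcommand{\ball}{{\cal B}}
\newcommand{\Mon}{\operatorname{Mon}}

\begin{document}

\begin{center}
\Large\sc
Relations in the monodromy groups\\ of regular elliptic surfaces\\[1cm]
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\noindent
The homological monodromy group of a regular minimal elliptic surface with
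$p_g>0$ is known to consist of all isometries of real spinor norm one which fix
the canonical class. For $p_g\geq2$ we determine the relations as well. The group
is the quotient of a group generated by $12p_g+9$ Dehn twists along vanishing
spheres by just two relators, the Dehn twists along the links of the singularities
$E_{13}$ and $E_{14}$. If there are no multiple fibres, every homologically
trivial monodromy diffeomorphism of any family is isotopic to a product of
conjugates of these two twists and their inverses.

\section*{Introduction}

For complex curves both the image and generators for the kernel of the action of
monodromy on homology are classical, \cite{bir}, \cite{pow}. For hyperelliptic
curves the kernel is normally generated by two twists which do not depend on the
genus, \cite{bmp}.

For a complex surface $X$ let $\Mon(X)\subset\pi_0\operatorname{Diff}(X)$ be
generated by the monodromies of all smooth proper families over reduced complex
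spaces which contain $X$. It acts on $L_X=H_2(X,\ZZ)/\text{torsion}$. The image was
found by Ebeling \cite{eb} for complete intersections and by L\"onne \cite{reg},
\cite{irreg} for elliptic surfaces. By the main theorem of \cite{reg}, if $X$ is
minimal elliptic with $p_g>q=0$, it is the group $O'_k(L_X)$ of isometries of real
spinor norm one fixing the canonical class.

Much less is known about the kernel. For $K3$ surfaces the Torelli theorem lifts
$O'_k(L_X)$ to the mapping class group, \cite{bk1}. Baraglia and Konno \cite{bk2}
showed that for many elliptic surfaces with multiple fibres no lift exists. Konno,
Lin, Mukherjee and Mu\~noz-Ech\'aniz \cite{klmm2} found irreducible four-manifolds
on which Dehn twists along Seifert fibred three-manifolds are exotic, and showed
that squares of twists along spheres need not generate the symplectic Torelli
group. These results exhibit elements of the kernel. Our aim is to find generators.

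If $g$ is a weighted homogeneous surface singularity of degree $d$, the $d$-th
power of its Milnor monodromy is the Dehn twist along the link defined by the
circle action, cf.\ \cite{klmm1}. We write $\delta_{13},\delta_{14}$ for these
twists in the cases
$$
E_{13}:\ y^2=x^3+xz^5\quad(d=30),\qquad E_{14}:\ y^2=x^3+z^8\quad(d=24).
$$

There are four sections. The first constructs the families and records the local
relations among their twists. The braid and triangle relations are those of
L\"onne's presentation of the discriminant complement \cite{weier}, and the
relations of $E_{14}$ come from Looijenga's description of its period map
\cite{loo}. The second section prepares the lattice theory. In the third we show
that the local relations define the orthogonal group. The plan, to prove first
that the kernel is central and then to reduce the rank, is borrowed from the theory
of Steinberg groups, cf.\ \cite{vor}, and the use of simply connected complexes is
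as in \cite{put}, \cite{bmp}. The last section passes to arbitrary families and
proves the following.

\begin{main}
Let $X$ be a minimal elliptic surface with $q=0$ and $p_g\geq2$.
\begin{enumerate}
\item
There is a family containing $X$ with $12p_g+9$ vanishing spheres whose Dehn twists
generate a subgroup $T\subset\Mon(X)$ which maps onto $O'_k(L_X)$, and the kernel of
$T\to O'_k(L_X)$ is the normal closure of two twists $\delta_{13},\delta_{14}$.
\item
If $X$ has no multiple fibres, the kernel of $\Mon(X)\to O'_k(L_X)$ is the normal
closure in $\Mon(X)$ of the same two twists.
\end{enumerate}
\end{main}

The surjectivity recovers the theorem of \cite{reg} in this range. What is new is the
description of the kernels. We do not treat $p_g=1$, we do not prove the second part
in the presence of multiple fibres, and in their absence we do not decide whether
the two twists are isotopic to the identity.

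\section*{Families of Weierstrass fibrations}

A {\em root} is a vector $\al$ of square $-2$, and $r_\al(v)=v+(v.\al)\al$ is its
reflection. Root lattices such as $E_8$ are negative definite, $U$ is the hyperbolic
plane, and $O'(L)$ is the group of isometries of $L$ which preserve the orientation
of maximal positive subspaces.

Let $\La_m$ be the lattice with a basis of roots $\al_1,\dots,\al_m$ such that
$\al_i.\al_j=-1$ for $|i-j|=1,2$ and $\al_i.\al_j=0$ for $|i-j|>2$. Let $W_m$ be
generated by involutions $t_1,\dots,t_m$ subject to
\begin{equation}\label{strip}
\begin{gathered}
(t_it_j)^2=1\ \text{ for }|i-j|>2,\qquad (t_it_j)^3=1\ \text{ for }|i-j|=1,2,\\
(t_it_{i+1}t_{i+2}t_{i+1})^2=1.
\end{gathered}
\end{equation}
It acts by $t_i\mapsto r_{\al_i}$ on every lattice containing $\La_m$. For $|i-j|=1,2$
the element $t_{i,j}:=t_it_jt_i$ acts as the reflection in $\al_j-\al_i$. Three
consecutive generators satisfy defining relations for the transpositions
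$(01),(02),(03)$ in $S_4$. So each of them commutes with the element $t_{i,j}$ formed
from the other two.

By the formula of Pham and Gabrielov \cite{gab}, $\La_{2k-2}$ is the Milnor lattice
of $y^2=x^3+z^k$. If $z^k$ is deformed to have real roots $p_1<\dots<p_k$, then
$\al_{2j-1},\al_{2j}$ span the lattice $A_2$ which vanishes when $p_j$ meets $p_{j+1}$.
We use the familiar facts that
$$
\La_{12l-4}\cong U^{2l-2}\oplus E_8^{\,l},
$$
that $\La_{12l-2}$ is the sum of $\La_{12l-4}$ and a radical of rank two, and that
$\La_{14}$ has discriminant $3$. Throughout we put
$$
n=p_g+1\geq3,\qquad N=6n,\qquad\mu=12n-4,\qquad\La=\La_\mu,\qquad\G=O'(\La).
$$

Let $V$ be the space of pairs $v=(a,b)$ of polynomials of degrees at most $4n$ and $6n$.
Let $X_v\to\PP$ be the Weierstrass fibration $y^2=x^3+a(z)x+b(z)$, and $D\subset V$
the hypersurface where $X_v$ is singular. Take a small ball $\ball$ about $(0,z^N)$
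and a base point $(0,b)\in\ball$ such that $b$ has real roots $p_1<\dots<p_N$. Let $\Pi$
and $\Pi_V$ be the quotients of $\pi_1(\ball\setminus D)$ and $\pi_1(V\setminus D)$ by
the squares of all meridians of $D$. A node can be resolved simultaneously after a
base change of degree two, so monodromy in the smooth mapping class group factors
through these quotients.

Contracting the segment $[p_i,p_k]$ leads to a point of $D$. Let $\Pi_{i,k}\subset\Pi$
be the image of the local fundamental group of the complement of $D$ at that point.

\begin{lemma}\label{local}
There is a surjection $W_{\mu+2}\to\Pi$, compatible with the actions on the Milnor
lattice, which maps each $t_i$ to a meridian and $\langle t_1,\dots,t_{2k-2}\rangle$
onto $\Pi_{1,k}$.
\end{lemma}

\proof
If $b$ acquires a double root, two double roots or a triple root, the singularities
are $A_2$, $2A_2$ or $D_4$, and $V$ deforms them versally. By \cite{br2} the local group
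modulo squares of meridians is the Weyl group, which acts faithfully on the vanishing
lattice. So $\Pi_{j,j+1}\cong S_3$, and we map $t_{2j-1},t_{2j}$ to its elements acting
as the reflections in $\al_{2j-1},\al_{2j}$. Each relation (\ref{strip}) holds for the
reflections and takes place in one of these Weyl groups, hence it holds in $\Pi$.

The group $\Pi_{1,k}$ is generated by the meridians of a Morsification. We obtain one
by first making $b$ a Morse function and then adding a much smaller multiple of $x$.
Thus $\Pi_{1,k}$ is generated by local groups of type $A_2$, each conjugate to $\Pi_{1,2}$
by a braid of $p_1,\dots,p_k$. Such a braid is a word in the half twists $\sigma_j$, $j<k$,
and $\sigma_j\in\Pi_{j,j+1}$. For $k=N$ this gives surjectivity.
\qed

\begin{lemma}\label{global}
The group $\Pi_V$ is generated by $t_1,\dots,t_\mu$.
\end{lemma}

\proof
First, $\Pi\to\Pi_V$ is onto, cf.\ \cite{weier}. Indeed, forgetting the constant term of
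$b$ is a smooth map with connected fibres from $V\setminus D$ to an affine space. Its image
misses only the surfaces which are singular over $z=\infty$, a set of codimension two. By
\cite[Lemma 1.5]{nori} the fundamental group of a general fibre maps onto
$\pi_1(V\setminus D)$. For a fibre passing close to $(0,z^N)$ all punctures lie in $\ball$.

Let $H$ be the subgroup generated by $t_1,\dots,t_\mu$. It contains
$\sigma_1,\dots,\sigma_{N-2}$. Let $Z$ be the centre of $\Pi_V$. It contains the orbits of
loops in the group $GL_2\times\CC^*$, which acts by substitution and by
$(a,b)\mapsto(\lambda^4a,\lambda^6b)$. Let $\rho$ be the loop $(0,e^{i\vartheta}b)$,
$0\leq\vartheta\leq2\pi$. Then $\rho^6\in Z$. After moving $p_N$ to infinity, the loop
$$
z^{N-1}-e^{i(N-1)\vartheta}=e^{i(N-1)\vartheta}\big((e^{-i\vartheta}z)^{N-1}-1\big)
$$
is a braid of $p_1,\dots,p_{N-1}$, so $\rho^{N-1}\in HZ$. As $6$ divides $N$, we get
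$\rho\in HZ$.

The word $\sigma_1\cdots\sigma_{N-2}\sigma_{N-1}^2\sigma_{N-2}\cdots\sigma_1$ is trivial in the
braid group of the sphere, so it is a power of $\rho$. Hence $\sigma_{N-1}^2\in HZ$. But
$\sigma_{N-1}$ is the Milnor monodromy of $A_2$ and has order three in $\Pi$. So $HZ$ contains
all braids, and with them the conjugate $\Pi_{N-1,N}$ of $\Pi_{1,2}$. Thus $HZ=\Pi_V$, and $H$
is normal. All $t_i$ are conjugate, so $H=\Pi_V$.
\qed

The singularity belonging to $\Pi_{1,8}$ is $E_{14}$, and $V$ deforms it versally. Let $B$ be
the space of smooth affine surfaces
$$
y^2=x^3+a(z)x+z^8+b(z),\qquad\deg a\leq5,\quad\deg b\leq6 .
$$
The weights contract $B$ into the versal deformation, and $B$ contains Morsifications. So we
have a surjection $\pi_1(B)\to\Pi_{1,8}$. In $B$ consider, for small $c>0$, the loops
$$
\ell_{13}:\ y^2=x^3+xz^5+z^8+c\,e^{30i\vartheta},\qquad
\ell_{14}:\ y^2=x^3+z^8+c\,e^{24i\vartheta}.
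$$
Their monodromies are $\delta_{13}$ and $\delta_{14}$, since $z^8$ is a term of higher weight
for $E_{13}$.

\begin{prop}\label{e14}
The kernel of $\pi_1(B)\to O(\La_{14})$ is normally generated by $\ell_{13}$, $\ell_{14}$ and
the squares of meridians.
\end{prop}

\proof
We recall the description of $B$ by periods, \cite{loo}. Consider all triples $(a,b,\beta)$
with $\deg a\leq5$, $\deg b\leq7$, $(a_5,\beta)\neq(0,0)$ for which
$$
y^2=x^3+a(z)x+\beta^2z^8+b(z)
$$
is smooth. This is an open part of an elliptic $K3$ surface with a section and the form
$dx\,dz/y$. The only reducible fibre lies at infinity. For $\beta=0$ it has type $III^*$. For
$\beta\neq0$ it has type $IV^*$, and the sign of $\beta$ labels its components. The substitutions
preserving the form are $(z,x,y)\mapsto(\lambda z+\kappa,\lambda^2x,\lambda^3y)$. They multiply
$a_5$ and $\beta$ by $\lambda$ and act freely. The quotient is a manifold $B'$ with the two charts
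$\{a_5=1,\,a_4=0\}$ and $B=\{\beta=1,\,b_7=0\}$.

The lattice $\La_{14}$ is the complement of $E_6$ in $U^2\oplus E_8^2$. Let $\G_{14}$ be the pointwise
stabilizer of $E_6$ in $O'(U^2\oplus E_8^2)$, and let $\Omega$ be a component of
$$
\{\omega\in\La_{14}\otimes\CC\mid\omega.\omega=0,\ \omega.\bar\omega>0\}.
$$
Let $\Omega^\circ\subset\Omega'\subset\Omega$ be the open sets where the roots of $U^2\oplus E_8^2$
orthogonal to $\omega$ form the system $E_6$, respectively a system $E_6$ or $E_7$. By the Torelli
theorem and the surjectivity of the period map, $\G_{14}$ acts freely on $\Omega'$, and
$$
B'\cong\Omega'/\G_{14},\qquad B\cong\Omega^\circ/\G_{14}.
$$
So our kernel is $\pi_1(\Omega^\circ)$. Now $\Omega$ is a $\CC^*$-bundle over a contractible domain,
and $\Omega^\circ$ is the complement of a locally finite set of hyperplanes. Hence the kernel is
normally generated by the scalar loop $e^{i\vartheta}\omega$ and small loops around the hyperplanes.

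The hyperplanes of type $E_6+A_1$ give squares of meridians. Those of type $E_7$ cover the connected
divisor $\beta=0$ of $B'$, so they give the conjugates of a small loop around it.

Put $\lambda=e^{i\vartheta}$. Scaling $(z,x,y)$ by $(\lambda^3,\lambda^8,\lambda^{12})$ makes the surface
constant along $\ell_{14}$ and multiplies the form by $\lambda\inv$. So $\ell_{14}$ is a scalar loop.
By a constant rescaling, $\ell_{13}$ becomes $y^2=x^3+xz^5+\beta^2z^8+\lambda^{30}$ with $\beta$ small.
Scaling by $(\lambda^4,\lambda^{10},\lambda^{15})$ turns this into
$$
y^2=x^3+xz^5+(\lambda\beta)^2z^8+1
$$
and again multiplies the form by $\lambda\inv$. So $\ell_{13}$ is the product of a scalar loop and a
small loop around $\beta=0$.
\qed

As in \cite{reg} we introduce multiple fibres by simultaneous logarithmic transforms, \cite[I.7]{fm}.
We choose them so that a single family suffices.

\begin{lemma}\label{log}
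For any multiplicities $m_1,\dots,m_s\geq1$, $s\geq1$, there are logarithmic transforms of the family
over $\ball$, along fibres in $|z|>1$, such that for a smooth member $X$ with fibre class $f$ the
lattice $\La_{\mu+1}$ maps isomorphically onto $f^\perp\subset L_X$.
\end{lemma}

\proof
Write $\La_{\mu+1}=\La\oplus\ZZ\e$ with $\e$ primitive in the radical of $\La_{\mu+2}$. Over the disc
$|z|\geq1$ of $\PP$ the fibration is smoothly trivial, with fibre $F$ say. The radical comes from the
link, a circle bundle over $F$. It consists of the classes $\gamma\times c$, where $\gamma$ is the circle
$|z|=1$ and $c\in H_1(F)$. So $\e=\gamma\times c$ with $c$ part of a basis $c,c'$.

Let $m$ be the least common multiple of the $m_i$, and choose integers $k_i$ with $\sum k_i/m_i=1/m$.
Let $\gamma_i$ be small circles around $s$ points in $|z|>1$. Perform the transforms so that the curves
$m_i\gamma_i+c+k_ic'$ bound discs. Then $m_i(\gamma_i\times c)=\pm k_if$ with a sign independent of $i$,
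so $\e$ maps to $\pm f/m$. This class generates the radical of $f^\perp$, since that radical is spanned by
the classes of the general and the multiple fibres, cf.\ \cite{reg}. Finally $\La$ is unimodular and
$f^\perp$ has rank $\mu+1$.
\qed

\section*{Lattices with four hyperbolic planes}

For $u$ isotropic and $a\in u^\perp$ the Eichler transvection is
$$
E(u,a)v=v+(v.u)a-(v.a)u-\tfrac12(a.a)(v.u)u .
$$
It is additive in $a$, $E(u,u)=1$, and $E(u,\al)=r_{\al+u}r_\al$ for a root $\al$. Orthogonal hyperbolic
planes $U_i$ have isotropic bases $u_i,u_i'$ with $u_i.u_i'=1$. Given a primitive sublattice $S$ of $L$, we
call vectors {\em independent modulo} $S$ if they are part of a basis of $L/S$. For a single vector we say
{\em primitive modulo} $S$. The first lemma is a relative form of Eichler's criterion, cf.\ \cite[\S3]{ghs}.

\begin{lemma}\label{eichler}
Let $S$ be a primitive sublattice of an even unimodular lattice $L$ with $U_1\oplus U_2\subset S^\perp$.
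Let $\cal E$ be generated by the $E(u,a)$ with $u\in\{u_1,u_1',u_2,u_2'\}$ and $a\in S^\perp\cap u^\perp$.
\begin{enumerate}
\item
Two vectors $v,w$ which are primitive modulo $S$ and have the same square and the same products with $S$
lie in one orbit of $\cal E$.
\item
$\cal E$ is the group of all elements of $O'(L)$ of determinant one which fix $S$ pointwise.
\end{enumerate}
\end{lemma}

\proof
Identify $U_1\oplus U_2$ with the integral $2\times2$ matrices and the determinant form. Its transvections
are the elementary row and column operations. They diagonalize any matrix and generate the elements of
determinant one of $O'(U_1\oplus U_2)$, \cite[\S3]{ghs}. So we may assume $v,w\perp U_1$. There is
$a\in S^\perp\cap U_1^\perp$ with $a.v=1$, and $E(u_1,a)v=v-u_1$. Likewise $w$ can be moved to $w-u_1$. Now
$E(u_1',v-w)$ maps $v-u_1$ to some $w-u_1+ku_1'$, and comparing squares gives $k=0$.

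For the second claim, extend a basis of $S$ to a basis of $(U_1\oplus U_2)^\perp$ and apply the first claim
to one new vector at a time. This reduces the given isometry to an isometry of $U_1\oplus U_2$.
\qed

We note three consequences. The first follows by diagonalizing. The others follow by moving one basis vector
at a time, since an even lattice of rank $k$ embeds primitively in $U^k$.
\begin{itemize}
\item[(a)] Any $k$ vectors are orthogonal to some $U^{r-k}$ inside a given $U^r$.
\item[(b)] A primitive $S\subset\La$ of rank at most three can be moved into $U^3$, so $S^\perp$ contains
$U\oplus E_8$.
\item[(c)] Any sublattice $U^2$ of $\La$ can be moved into $\La_{12}$ by $\G$.
\end{itemize}

\begin{lemma}\label{general}
Let $S\subset S'$ be primitive sublattices of $\La$. If $S^\perp$ contains $U$, there is a vector with any
prescribed even square and any prescribed products with a basis of $S$. If $S^\perp$ contains $U\oplus R$ with
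$R$ unimodular of rank greater than that of $S'/S$, it can be chosen primitive modulo $S'$.
\end{lemma}

\proof
As $\La$ is unimodular, some vector orthogonal to $U\oplus R$ has the prescribed products. There is a surjection
$R\to\ZZ$ which kills the projection of $S'$. Add a vector of $R$ on which it is $1$. Then add a vector of $U$ to
adjust the square. For the first claim omit $R$.
\qed

\begin{lemma}\label{cocycle}
Let $\cal X$ be a set of vectors which are primitive modulo $S$. Suppose that for any four of them $\cal X$ contains
a vector which is primitive modulo the saturation of their span with $S$. In a groupoid with object set $\cal X$ let
an arrow $[a,b]$ from $a$ to $b$ be given for each pair which is independent modulo $S$, such that
$$
[a,b][b,c]=[a,c]
$$
for independent triples. Then there is a unique extension to all pairs which satisfies this equation for all triples.
\end{lemma}

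\proof
Call a vector as in the hypothesis general for the given ones. For an independent pair $a,b$ and general $v$ we have
$[a,b][b,a][a,v]=[a,v]$, so $[b,a]=[a,b]\inv$. For any pair we must put $[a,b]=[a,v][v,b]$, where the pairs $a,v$ and
$b,v$ are independent. If $v'$ is another choice and $w$ is general for $a,b,v,v'$, then
$$
[a,w][w,b]=[a,v][v,w][w,v][v,b]=[a,v][v,b],
$$
and the same holds for $v'$. So the extension is well defined. Taking $v$ general for $a,b,c$ shows that it agrees with
the given arrows and satisfies the equation.
\qed

Let $\cal C$ be the two-dimensional complex whose vertices are the primitive isotropic vectors of $\La$, with an edge
between $a$ and $b$ if $a.b=1$, and with all triangles filled in.

\begin{prop}\label{simply}
The complex $\cal C$ is connected and simply connected.
\end{prop}

\proof
By (b) and lemma \ref{general}, two or three independent vertices have a common neighbour. Let $a,b$ be independent,
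with common neighbour $c$. Then $a,b,c$ are independent. For if $c\equiv\lambda a+\nu b$ modulo a prime, then
$\lambda(a.b)\equiv\nu(a.b)\equiv1$, and $\frac12c.c\equiv\lambda\nu(a.b)\not\equiv0$.

We claim that the homotopy class $[a,b]$ of the path $a,c,b$ does not depend on $c$. Let $c'$ be another common
neighbour. By (b) and lemma \ref{general} there is a third one, $c''$, which is primitive modulo the saturation of the
span of $a,b,c,c'$. Then $a,b,c,c''$ span a primitive sublattice. The complement of the hyperbolic plane spanned by
$a,c$ contains $U^3$, so by (a) the complement of all four vectors contains $U$. By lemma \ref{general} they have a common
neighbour. Hence the square $a,c,b,c''$ is null-homotopic. The same holds with $c'$ in place of $c$, which proves the claim.

A common neighbour of an independent triple gives the equation of lemma \ref{cocycle} in the fundamental groupoid, with
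$S=0$. So the arrows extend to all pairs. For adjacent vertices $[a,b]$ is the edge. Therefore every edge path from $a$ to
$b$ represents $[a,b]$.
\qed

\section*{Relations among reflections}

Let $K_{14}$ be the kernel of $W_{14}\to O(\La_{14})$. Since $\La_{14}$ is non-degenerate, $K_{14}$ acts trivially on every
lattice containing $\La_{14}$. Let $G$ be the quotient of $W_\mu$ by the normal closure of the image of $K_{14}$, and let
$G(m)\subset G$ be generated by $t_1,\dots,t_m$. Thus $G(14)$ acts faithfully on $\La$. We shall show that $G$ does.

We use Ebeling's theorem on complete vanishing lattices \cite[5.3]{eb} in the following form, which holds because the
vanishing lattice $\La_{12}$ of $E_{12}$ is complete. The {\em diagram} of a set of roots joins those with product $\pm1$.
\begin{itemize}
\item[(E)]
If a set of roots has connected diagram, contains twelve consecutive $\al_i$ and spans a non-degenerate lattice $L$, then its
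reflections generate the group of all elements of $O'(L)$ which act trivially on $L^*/L$.
\end{itemize}
In particular $G\to\G$ is onto. Let $K$ be its kernel.

\begin{lemma}\label{affine}
For $m\leq8$ the group $W_m$ is the Weyl group of $\La_m$, and $W_9$ is the affine Weyl group of $\La_8=E_8$.
\end{lemma}

\proof
This is clear for $m\leq2$. Assume it for some $m$ with $2\leq m\leq8$, and let $\lambda$ be the product with $\al_{m+1}$ on
$\La_m$. Its kernel $R$ has the basis $\al_1,\dots,\al_{m-2},\al_m-\al_{m-1}$. The corresponding reflections generate the Weyl
group of $R$ and commute with $t_{m+1}$. Choose simple roots of $\La_m$ on which $\lambda\geq0$. All but one lie in $R$, and
$\lambda=1$ on the last. By lowering the height, every root with $\lambda=1$, such as $-\al_m$, is conjugate to the last one
under the Weyl group of $R$. So $t_{m+1}$ satisfies the braid relation with one simple reflection and commutes with the others.
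Thus $W_{m+1}$ is a quotient of a Coxeter group with root lattice $\La_{m+1}$. That group acts faithfully, so they are equal.
Finally $\La_9$ is degenerate.
\qed

Let $e\in-\al_9+\La_8$ generate the radical of $\La_9$. It lies in the radical of $\La_{10}$. So $e.\al_i=0$ for $i\neq11$ and
$e.\al_{11}=1$. Let $P\subset G$ be generated by the $t_i$ with $i\neq11$.

\begin{lemma}\label{xi}
There is a homomorphism $\xi:e^\perp\to P$ with $\xi(e)=1$ such that $\xi(a)$ acts as $E(e,a)$ and $g\xi(a)g\inv=\xi(ga)$ for
$g\in P$. Moreover $\xi(e^\perp\cap\La_m)\subset G(m)$ for $m\geq9$.
\end{lemma}

\proof
The translations of the affine Weyl group define $\xi$ on $\La_8$. Let $I=\{1,\dots,\mu\}\setminus\{9,11\}$, so that $e$ and the
$\al_i$, $i\in I$, form a basis of $e^\perp$. Take $j\in I$, $j\geq10$. Let $L$ be spanned by the $\al_i$, and $Q$ be generated by
the $t_i$, with $i\in I$, $i<j$. We assume that $\xi$ is defined on $L$ and $Q$-equivariant, and we extend it to $\al_j$.

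Let $k$ be the predecessor of $j$ in $I$. Let $\cal R$ consist of the $\al_i$ with $i\in I$, $i\leq j-3$, and in addition of
$\al_{j-1}-\al_{j-2}$ if $j\geq14$. This is a basis of $L_0=L\cap\al_j^\perp$, and $L=L_0\oplus\ZZ\al_k$. The corresponding
involutions generate a group $Q_0$ which commutes with $t_j$, and $Q$ is generated by $Q_0$ and $t_k$.

{\it First step: $t_j$ commutes with $\xi(L_0)$.}
By $Q_0$-equivariance it suffices to check one root in each component of the diagram of $\cal R$. This diagram is connected unless
$j=15$, because $\al_{j-1}-\al_{j-2}$ is joined to $\al_{j-4}$.

If $j\geq12$, then $t_j$ commutes with $\xi(\al_1)\in G(9)$.

If $j=10$, write $\al_9-\al_8=\gamma-e$. Then $\gamma$ is a root of $L_0=\La_7$, hence conjugate to $\al_1$ under $Q_0=G(7)$. The element
$\xi(-\gamma)$ is the product of $t_{8,9}$ and a reflection in $G(7)$, so it commutes with $t_{10}$.

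If $j=15$, there remains the isolated root $\beta=\al_{14}-\al_{13}$. It is joined to $\al_{11}$, and
$\La_{12}+\ZZ\beta=\La_{12}\oplus\ZZ(\beta-e)$ is non-degenerate. By (E) some word in $t_1,\dots,t_{12},t_{13,14}$ acts as $E(e,\beta)$.
This word and $\xi(\beta)$ lie in $G(14)$, so they are equal. The word commutes with $t_{15}$.

{\it Second step: the extension.}
Put $s=t_k$, $t=t_j$, $y=\xi(\al_k)$ and $y'=tyt$. By the first step $y'$ commutes with $\xi(L_0)$. There is $v\in\cal R$ with
$v.\al_k=-1$, namely $\al_7,\al_8,\al_{10}$ for $j=10,12,13$ and $\al_{j-1}-\al_{j-2}$ otherwise. For $u=\xi(v)$ we have
$$
tut=u,\qquad sus=uy\inv,\qquad sys=y\inv .
$$
Conjugating $u$ by $sts=tst$ gives $uy\inv(sy's)\inv=uy'^{-1}$, that is
$$
sy's=y'y\inv .
$$
Since $u$ commutes with $y'$, conjugation by $s$ shows that $uy\inv$ commutes with $y'y\inv$. Hence $y$ commutes with $y'$. So we may extend
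$\xi$ by $\xi(\al_k-\al_j)=y'$. As $t\al_k=\al_k-\al_j$, the extension is equivariant for $t$ and for $Q_0$, and $y'$ acts as
$E(e,\al_k-\al_j)$. As $s(\al_k-\al_j)=-\al_j$, the last display gives equivariance for $s$. This completes the induction.

Finally put $\xi(e)=1$. Each $\xi(a)$ commutes with the image of $\xi$ and acts trivially on $e^\perp/\ZZ e$. Since
$t_9\in\xi(\La_8)G(8)$, equivariance holds for $t_9$ too.
\qed

\begin{lemma}\label{central}
The kernel $K$ is central, and $P$ is the stabilizer of $e$ in $G$.
\end{lemma}

\proof
Put $w=t_{11}$ and $e'=we=e+\al_{11}$. Then $e,e'$ span a hyperbolic plane. Its complement $M$ has the basis
$$
\al_1,\dots,\al_8,\quad\al_{10}-\al_9,\quad\al_{12}-\al_{10},\quad\al_{13}-\al_{12},\quad\al_{14},\dots,\al_\mu .
$$
The corresponding involutions generate a subgroup $H\subset P$ which commutes with $w$. The first difference is joined to $\al_7$, the
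second to $\al_8$ and $\al_{14}$, the third to $\al_{15}$. Since $\mu\geq32$, (E) shows that $H$ maps onto $O'(M)$. The group $\xi(M)H$
contains $t_9$, hence $t_{10},t_{12},t_{13}$, so it equals $P$.

The group $Z=K\cap H$ is normalized by $H$ and commutes with $\xi(M)$ and $w$. So it is normal in $G$. Its centralizer is then normal and
contains $w$, hence all $t_i$. Thus $Z$ is central. The stabilizer of $e$ in $\G$ is $E(e,M)\rtimes O'(M)$, so $P$ maps onto it with
kernel $Z$.

Form the graph with vertex set $G/P$ and edges $\{gP,gwP\}$. It is connected and maps to $\cal C$ by $gP\mapsto ge$. The neighbours of $P$
are the $\xi(a)wP$, $a\in M$. They map bijectively to the neighbours $E(e,a)e'$ of $e$. So we have a covering of the one-skeleton.

The triangles on the edge $e,e'$ have third vertex $e+e'+\gamma$ with $\gamma$ a root of $M$. By lemma \ref{eichler}, $\G$ is therefore
transitive on triangles. The vertices $P$, $wP$ and
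$$
t_9wP=t_9wt_9P=wt_9wP
$$
are pairwise adjacent. So one triangle has a closed lift. As $K$ is transitive on the fibres, all lifts of all triangles are closed. By
prop.\,\ref{simply} the covering is trivial. Hence $P$ is the stabilizer of $e$, and $K=K\cap P=Z$.
\qed

For a primitive isotropic vector $u=ge$ and $a\in u^\perp$ we can now define
$$
\hat E(u,a)=g\,\xi(g\inv a)\,g\inv .
$$
This lift of $E(u,a)$ does not depend on $g$. It is additive in $a$ and equivariant under $G$. If $u,a\in\La_{12}$, we can take $g\in G(12)$
by (E) and lemma \ref{eichler}, so $\hat E(u,a)\in G(12)$. Since $G(12)$ acts faithfully, (c) yields:
\begin{itemize}
\item[(d)] Every relation among the transvections of $\La_{12}$, or of one sublattice $U^2\subset\La$, holds for their lifts.
\end{itemize}

Let $S\subset\La$ be primitive with $U^2\subset S^\perp$. Let $G_S$ be generated by the $\hat E(u,a)$ such that $a\in S^\perp$ and $u$ lies in
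a hyperbolic plane contained in $S^\perp$. Put $K_S=K\cap G_S$. By lemma \ref{eichler}, $G_S$ maps onto the group of elements of $\G$ of
determinant one which fix $S$ pointwise.

\begin{lemma}\label{descent}
Let $v_0$ be primitive modulo $S$, and suppose that the complement of $S'=S+\ZZ v_0$ contains $U^4$. Then $K_S=K_{S'}$.
\end{lemma}

\proof
First we show that $G_S$ is perfect. By lemma \ref{eichler} each generator is conjugate in $G_S$ to some $\hat E(u_1,a)$ with
$a\in L:=S^\perp\cap U_1^\perp$. If $g\in G_S$ fixes $U_1$, then $\hat E(u_1,ga-a)$ is a commutator. For $i=2,3$ and $b\in L\cap U_i^\perp$ we have
$E(u_i,b)u_i'-u_i'=b-\frac12(b.b)u_i$, and these vectors span $L$.

Put $A=K_S/K_{S'}$, written additively. Let $\cal X$ be the set of vectors which are primitive modulo $S$ and have the same square and the same
products with $S$ as $v_0$. Independence will be meant modulo $S$. By (a) and lemma \ref{eichler}, $G_S$ is transitive on independent $k$-tuples in
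$\cal X$ with given mutual products, for $k\leq3$. By (a) and lemma \ref{general}, any such tuple can be extended to an independent $(k+1)$-tuple
with arbitrarily prescribed new products. Lemma \ref{general} with $R=U^3$ shows that $\cal X$ satisfies the hypothesis of lemma \ref{cocycle}.

The stabilizer of $v\in\cal X$ in $G_S$ is $G_{S+\ZZ v}K_S$. So the fibre $F_v$ of the map $G_S/G_{S'}\to\cal X$, $g\mapsto gv_0$, is an $A$-torsor
on which $G_{S+\ZZ v}$ acts trivially. The stabilizer of an independent pair $v,w$ is $G_{S+\ZZ v+\ZZ w}K_S$. It commutes with every isomorphism of
torsors $F_v\to F_w$. Hence we can choose such isomorphisms $[v,w]$, for all independent pairs, in a $G_S$-invariant way.

For an independent triple define $c\in A$ by $[v_1,v_2][v_2,v_3]=[v_1,v_3]+c$. By invariance $c=c(k_{12},k_{13},k_{23})$ depends only on the
products $k_{ij}=v_i.v_j$. Put $b(k)=c(0,0,k)$. Extend the triple to an independent quadruple by a vector orthogonal to $v_1,v_2,v_3$. The cocycle
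identity for this quadruple reads
$$
c(k_{12},k_{13},k_{23})=b(k_{12})+b(k_{23})-b(k_{13}).
$$
After replacing $[v,w]$ by $[v,w]-b(v.w)$ we therefore have $c=0$. Lemma \ref{cocycle} now identifies all $F_v$ with a single torsor, in a
$G_S$-invariant way. The action on this torsor is a homomorphism $G_S\to A$ which extends the projection $K_S\to A$. As $G_S$ is perfect, $A=0$.
\qed

\begin{thm}\label{pres}
For $m=\mu$ and $m=\mu+1$ the kernel of $W_m\to O(\La_m)$ is the normal closure of the image of $K_{14}$. The images are $\G$ and $\La\rtimes\G$,
where $a\in\La$ acts on $\La_{\mu+1}=\La\oplus\ZZ\e$ as $E(\e,a)$.
\end{thm}

So both groups are defined by the relations (\ref{strip}) together with relations among the first fourteen reflections, which do not depend on $n$.
\medskip

\proof
For $m=\mu$ we must show that $K$ is trivial. The group $G_0$ belonging to $S=0$ is normal in $G$. It contains $t_1t_i$ for $i\leq12$, by lemma
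\ref{eichler} for $\La_{12}$ and the faithfulness of $G(12)$. If $t_{j-3}$ and $t_{j-1}$ agree in $G/G_0$, then $t_j$ both commutes and braids with this
element, and so equals it. Hence $G_0$ has index two, consists of all elements of determinant one, and contains $K$. By repeated use of lemma
\ref{descent} we get $K=K_0=K_S$ for $S=(U^4)^\perp$.

By lemma \ref{eichler} this $G_S$ is generated by the $\hat E(u,v)$, where $u,v$ are basis vectors of two different planes among $U_1,\dots,U_4$. By (d)
we have $\hat E(v,u)=\hat E(u,v)\inv$. So up to inverses these generators correspond to the roots $\varphi$ of the system $D_4$, and they lift the
Chevalley generators $x_\varphi$. If $\hat E(u,v)$ and $g$ are generators whose roots are not opposite, then $g$ fixes $u$ or $v$, say $u$, and
$$
g\hat E(u,v)g\inv\hat E(u,v)\inv=\hat E(u,gv-v).
$$
Thus the lifts satisfy the Chevalley commutator relations.

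Put $w_\varphi=x_\varphi x_{-\varphi}\inv x_\varphi$. By Behr's theorem \cite{behr}, the commutator relations and $w_\varphi^4=1$ define the simply
connected Chevalley group of type $D_4$ over $\ZZ$. The kernel of its action on $U^4$ is generated by $w_\varphi^2w_\psi^2$, where $\varphi,\psi$ belong to
the pairs $u_1,u_2$ and $u_1,u_2'$. Each of the words $w_\varphi^4$ and $w_\varphi^2w_\psi^2$ involves only one $U^2$, so it is trivial in $G$ by (d).
Hence $G_S$ acts faithfully, and $K=1$.

For $m=\mu+1$ let $G'$ be the corresponding quotient of $W_{\mu+1}$. By the first part, $t_1,\dots,t_\mu$ generate a copy of $\G$ in $G'$. Put
$t=t_{\mu+1}$ and $\al_{\mu+1}=\theta+\e$ with $\theta$ a root of $\La$. The lattice $\theta^\perp\subset\La$ has the basis
$\al_1,\dots,\al_{\mu-2},\al_\mu-\al_{\mu-1}$. So by (E), $t$ commutes with the stabilizer of $\theta$ in $\G$. Hence
$$
y(g\theta)=g\,tr_\theta\,g\inv,\qquad g\in\G,
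$$
defines for every root $\al$ of $\La$ an element $y(\al)$, which acts as $E(\e,\al)$.

Since $t$ braids with $t_\mu$, lemma \ref{eichler} shows that it braids with every $r_\al$ such that $\al.\theta=\pm1$. Take a sublattice $E_8\subset\La$
containing $\theta$, with $\theta$ as lowest root. Its simple reflections and $t$ satisfy the affine Coxeter relations. So $y$ extends from the roots of
this $E_8$ to a homomorphism on $E_8$. Any pair $\al_i,\al_j$ with $i,j\leq\mu$ can be moved into this $E_8$ by lemma \ref{eichler}. It follows that the
$y(\al_i)$ commute and that
$$
t_jy(\al_i)t_j=y(\al_i)\,y(\al_j)^{\al_i.\al_j}.
$$
We obtain a homomorphism $\La\rtimes\G\to G'$. It is onto, since its image contains $y(\theta)$. As $\La\rtimes\G$ acts faithfully on $\La_{\mu+1}$, so
does $G'$.
\qed

\section*{Monodromy groups}

We begin with the family of all smooth Weierstrass fibrations. Here $\La$ is the complement of the classes of fibre and zero section.

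\begin{thm}\label{weier}
The kernel of the monodromy $\pi_1(V\setminus D)\to\G$ is normally generated by $\ell_{13}$, $\ell_{14}$ and the squares of meridians. It is not normally
generated by the squares of meridians alone.
\end{thm}

\proof
By lemma \ref{global} and theorem \ref{pres}, the kernel of $\Pi_V\to\G$ is normally generated by the image of $K_{14}$. By lemma \ref{local} this image
consists of the elements of $\Pi_{1,8}$ which act trivially. So prop.\,\ref{e14} gives the first claim.

For the second we use the class $w_2$ of the positive part of the cohomology, which is also the obstruction in \cite{bk2}. The real and imaginary parts of
the forms $z^i\,dx\,dz/y$, $0\leq i\leq n-2$, give a basis of a maximal positive subspace of $\La\otimes\RR$. The space of all such bases of one orientation
is homotopy equivalent to $SO(2n-2)$. Thus we get a conjugation invariant homomorphism from the kernel to $\pi_1SO(2n-2)=\ZZ/2$.

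If a loop has an involution $\iota$ as its monodromy, its square yields a path from a basis $F$ to $\iota F$, followed by the image of this path under
$\iota$. The class of the result depends only on $\iota$. For a reflection in a root we may take a fixed $F$ and get $0$. If $\iota$ is $-1$ on $U^2$ and the
identity on the complement, we get a full rotation of a plane, hence $1$.
\qed

In particular, the homologically trivial part of the symplectic monodromy group of this polarized family is normally generated by squared twists along
vanishing spheres and the monodromies of $\ell_{13}$ and $\ell_{14}$.

To pass to all families we need the local structure of deformations. Call an elliptic surface {\em generic} if all its singular fibres are of type $I_1$.

\begin{lemma}\label{kur}
Let $Y$ be a minimal elliptic surface without multiple fibres, with $q=0$ and $p_g=n-1$. Then $Y$ has a deformation over a contractible reduced space $S_Y$
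which induces every deformation of $Y$ over a reduced germ, and in which the generic surfaces form a connected dense subset.
\end{lemma}

\proof
Cover $\PP$ by two discs meeting in an annulus, one of them free of critical values. Over a neighbourhood of each closed disc $Y$ has a holomorphic section,
cf.\ \cite[I.5]{fm}. So $Y$ is the minimal resolution of a surface obtained from some $X_{v_0}$ with rational double points by regluing over the annulus with
the translation by a section $\eta$. Extend $\eta$ to sections $\eta_v$ for $v$ in a small ball $\cal U$ about $v_0$. Let $H\cong H^1({\cal O}(-n))$ be spanned
by the Laurent monomials which, as sections of ${\cal O}(-n)$, extend to neither disc. Regluing $X_v$ by $\eta_v+\exp h$ gives a family over ${\cal U}\times H$.

Let $\mathfrak h/\cal W$ be the product of the semi-universal bases of the singular points, where $\cal W$ is the product of their Weyl groups. Put
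$$
S_Y=({\cal U}\times_{\mathfrak h/\cal W}\mathfrak h)_{\rm red}\times H .
$$
This is contractible for small $\cal U$. Over $\mathfrak h$ there is a simultaneous resolution which induces all others, \cite{br1}, \cite{art}. So we get a
deformation of $Y$ over $S_Y$.

In any deformation of $Y$ over a reduced germ the fibration extends, being the canonical map, and so do the two sections. The deformation is therefore a
simultaneous resolution of surfaces $X_{v(s)}$ reglued by $\eta_{v(s)}+\exp h_s$, with $h_s$ a section of ${\cal O}(-n)$ over the annulus. The parts of the
Laurent series of $h_s$ which extend to a disc can be absorbed by translations over that disc. So the deformation is induced from $S_Y$.

Generic surfaces are dense in $S_Y$, because $\mathfrak h\to\mathfrak h/\cal W$ is finite and flat. They form a connected set provided that
$\pi_1({\cal U}\setminus D)\to\cal W$ is onto, which we now check. The sum $T^1$ of the Tjurina algebras of the singular points is a quotient of the sheaf
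${\cal O}(4n)\oplus{\cal O}(6n)$ by the map $(\dot a,\dot b)\mapsto\dot ax+\dot b$. For $v_0=(a,b)$ the kernel has the global sections $(2a,3b)$ and $(a',b')$.

If the $j$-invariant is not constant, these sections are generically independent. So the kernel has no $H^1$, and $V\to T^1$ is onto. Then
${\cal U}\to\mathfrak h/\cal W$ is a submersion and the claim follows.

If $j$ is constant, consider one singular point, over $z=0$ say. Add a small general pair $(z^4a_1,z^6b_1)$ to $v_0$. The fibre over $0$ keeps its type, and
by Bertini's theorem the other singular points disappear. The remaining singularity is deformed versally by $V$, since its Tjurina algebra has length at most
eight and $V$ contains all $7$-jets. So the image contains each factor of $\cal W$.
\qed

\proof[ of the main theorem]
Minimal elliptic surfaces with $q=0$ and the same $p_g$ and multiplicities are deformation equivalent, \cite{fm}. As in \cite{reg}, gluing families along common
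fibres lets us replace $X$ by any surface in its deformation class.

For the first part take the family of lemma \ref{log}, with $s=m_1=1$ if there are no multiple fibres. Let $T$ be the image of $W_{\mu+1}\to\Pi\to\Mon(X)$. It is
generated by $\mu+1=12p_g+9$ Dehn twists. The canonical class is a non-zero multiple of $\e$, and $\e^\perp=\La\oplus\ZZ\e$. Hence
$O'_k(L_X)=E(\e,\La)\rtimes\G$. By theorem \ref{pres}, $T$ maps onto this group, and the kernel is normally generated by the image of $K_{14}$. By lemma
\ref{local} and prop.\,\ref{e14} it is normally generated by $\delta_{13}$ and $\delta_{14}$.

For the second part let $X$ be a generic Weierstrass fibration. All members of a connected family containing $X$ are surfaces as in lemma \ref{kur},
\cite[I.7]{fm}. Cut a loop in the base into short paths, each induced from a path in some $S_Y$. The end points of these paths can be moved slightly to generic
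surfaces. If two consecutive paths meet at a surface $Y'$, the two generic surfaces so obtained occur in $S_{Y'}$ and can be joined there through generic surfaces.
In each $S_Y$ parallel transport does not depend on the path, so the paths themselves can be replaced by paths of generic surfaces. The monodromy is thus a
composition of isomorphisms and of parallel transports in families of generic surfaces.

A generic surface has a ${\cal C}^\infty$ section, cf.\ \cite{fl}, which identifies it smoothly with its Jacobian fibration $X_v$. Along a path of generic surfaces
the fibrations are smoothly trivial, so the section can be continued. Parallel transport then becomes transport along a path of generic points of $V$. A change of
section contributes a fibrewise translation, and transport conjugates translations into translations up to isotopy. An isomorphism $X_v\to X_{v'}$ preserving the
zero section comes from the connected group $GL_2\times\CC^*$, so it is a parallel transport too. We conclude that every element of $\Mon(X)$ has the form $\tau g$,
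where $\tau$ is the translation by a ${\cal C}^\infty$ section and $g$ is the monodromy of the associated loop of Jacobians in $V\setminus D$.

By Farb and Looijenga \cite{fl}, $\tau$ acts on $L_X$ as some $E(f,a)$ with $a\in\La$, and it is isotopic to the identity if $a=0$. Suppose that $\tau g$ acts
trivially on $L_X$. As $g$ fixes the class of the zero section, so does $\tau$. Hence $a=0$ and $\tau=1$. By theorem \ref{weier}, $g$ lies in the normal closure of the
monodromies of $\ell_{13}$ and $\ell_{14}$ in the Weierstrass family. The same argument, applied to these two loops in the family of lemma \ref{log}, identifies their
monodromies with the twists of the first part.
\qed

The two relators cannot both be omitted in general. Let $E(n)_{i,j}$ denote the surface with $q=0$, $p_g=n-1$ and multiplicities $i\leq j$.

\begin{cor}
Let $X=E(4m)_{i,j}$ with $i,j$ odd and coprime and $(i,j)$ different from $(1,1)$, $(1,3)$, $(1,5)$, $(1,7)$, $(1,9)$, $(3,5)$. Then $\delta_{13}$ or $\delta_{14}$ is
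not smoothly isotopic to the identity of $X$.
\end{cor}

\proof
Otherwise $T$ would lift $O'_k(L_X)$ to the mapping class group. But by \cite{bk2} there are two commuting elements of $O'_k(L_X)$ which have no commuting lifts.
\qed

\end{document}
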